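\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[trm]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Vol{\mathrm{Vol}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\nor}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A short proof of the higher-dimensional Siegel--Walfisz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bienvenu showed that the Green--Tao--Ziegler asymptotic for simultaneous prime values of affine-linear forms survives when the coefficients grow like a power of $\log N$. We give a short proof of his theorem in its full generality. We quote the qualitative inverse theorem for the Gowers norms and the orthogonality of the M\"obius function to nilsequences. The rest needs only the Cauchy--Schwarz inequality and classical facts. One translation of the variable disposes of the large coefficients, and the correlation estimates for the sieve come down to the convergence of $\sum_p p^{-2}$.
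\end{abstract}

\maketitle

\section{Introduction}

By the Siegel--Walfisz theorem, the von Mangoldt function $\Lambda$ satisfies
$$
\sum_{n\leq N}\Lambda(qn+b)=(1+o(1))\frac{q}{\varphi(q)}N
$$
uniformly for coprime $1\leq b\leq q\leq\log^BN$. Green and Tao \cite{GT}, using theorems proved later in \cite{MN,GI}, obtained the corresponding asymptotic for systems of forms in several variables with bounded linear coefficients. Ford, Green, Konyagin and Tao \cite{FGKT} admitted larger constant terms, and Bienvenu \cite{B} allowed the linear coefficients to grow as well. To state his result we need some terminology. We write $\E$ for an average, reserve the letter $p$ for primes, and put $\Lambda(n)=0$ for $n\leq0$.

\begin{dfn}
Let $\Psi=(\psi_1,\ldots,\psi_t):\Z^d\to\Z^t$ be a system of affine-linear forms, with linear parts $\dot\psi_i$. Its \emph{local factors} are
$$
\beta_p=\E_{a\in(\Z/p\Z)^d}\prod_{i=1}^t\frac{p}{p-1}1_{p\nmid\psi_i(a)}.
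$$
It is \emph{admissible} if the $\dot\psi_i$ are nonzero and pairwise linearly independent, and no $\beta_p$ vanishes. With $e_1,\ldots,e_d$ the standard basis, its \emph{size} is
$$
\nor{\Psi}_{N,B}=\log^{-B}N\Big(\sum_i\abs{\psi_i(0)}/N+\sum_{i,j}\lvert\dot\psi_i(e_j)\rvert\Big).
$$
\end{dfn}

\begin{trm}[Bienvenu]\label{main}
Fix integers $d,t\geq1$ and constants $A,B,L>0$. If $\Psi:\Z^d\to\Z^t$ is admissible with $\nor{\Psi}_{N,B}\leq L$, and $K\subset[-N,N]^d$ is a convex body with $\Vol(K)\gg N^d\log^{-A}N$ and $\Psi(K)\subset\R_+^t$, then
\begin{equation}\label{eq:main}
\sum_{n\in K\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(n))=(1+o_{d,t,A,B,L}(1))\Vol(K)\prod_p\beta_p .
\end{equation}
\end{trm}

The proof in \cite{B} passes to a normal form, decomposes twice into boxes, and uses two generalised von Neumann theorems. For the sieve estimates and the Gowers uniformity of the primes, it goes back through the arguments of \cite{GT} and checks that they tolerate larger parameters. Since then, Shao and Ter\"av\"ainen \cite{ST} have treated linear equations in primes in progressions to almost all large moduli, and Tao and Ter\"av\"ainen \cite{TT} and Leng \cite{L} have made the Gowers uniformity of the primes quantitative. Leng's bounds save any power of $\log N$. They can absorb the cost of large coefficients, and so offer another route to Theorem~\ref{main}, with a better error term. However, they rest on the quasipolynomial inverse theorem \cite{LSS} and on a refined equidistribution theory for nilsequences.

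Our proof uses neither of these, and assumes no result on the Gowers norms of $\Lambda$ or on correlations of sieve weights. It quotes only two deep theorems, on which \cite{B} also rests. Both concern bounded functions of one variable.

Given a scale $M$ and finitely supported functions $f_\omega:\Z\to\R$, indexed by $\omega\in\{0,1\}^k$, put
$$
\langle(f_\omega)\rangle=M^{-k-1}\sum_{x\in\Z,\,h\in\Z^k}\prod_\omega f_\omega(x+\omega\cdot h),
\qquad \nor{f}_{U^k}=\langle(f)_\omega\rangle^{1/2^k}.
$$
For $f$ supported on $[M]=\{1,\ldots,M\}$, this is the usual $U^k[M]$ norm up to a bounded factor. The Gowers--Cauchy--Schwarz inequality \cite[Appendix B]{GT} reads
\begin{equation}\label{GCS}
\abs{\langle(f_\omega)\rangle}\leq\prod_\omega\nor{f_\omega}_{U^k}.
\end{equation}
A \emph{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup, with a fixed smooth metric. A \emph{$C$-nilsequence} on it is a sequence $\chi(m)=F(g^m\xi)$, where $g\in G$, $\xi\in G/\Gamma$, and $F$ is $C$-Lipschitz with $\abs F\leq1$.

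\begin{trm}[Green--Tao--Ziegler {\cite[Conjecture 1.2 and Theorem 1.3]{GI}}]\label{inverse}
For $k\geq2$ and $\delta>0$ there are a nilmanifold $G/\Gamma$ and $c,C>0$ with the following property. For every $M$ and every $f:[M]\to[-1,1]$ with $\nor{f}_{U^k}\geq\delta$, some real $C$-nilsequence $\chi$ on $G/\Gamma$ satisfies $\abs{\E_{m\in[M]}f(m)\chi(m)}\geq c$.
\end{trm}

\begin{trm}[Green--Tao {\cite[Theorem 1.1]{MN}}]\label{mobius}
For every $C$-nilsequence $\chi$ on $G/\Gamma$, every $E>0$ and every $Y\geq2$, we have $\sum_{m\leq Y}\mu(m)\chi(m)\ll_{G/\Gamma,C,E}Y\log^{-E}Y$.
\end{trm}

Three devices keep the deduction short.
\begin{enumerate}
\item We translate the variable along vectors in the kernels of the $\dot\psi_i$, scaled in advance so that one chosen form has equal coefficients in all the directions it depends on. This replaces the normal form, both decompositions into boxes, and one of the von Neumann theorems.
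\item A single truncated divisor sum $\lambda$ models the primes, and its square majorises them. Once these are expanded in Ramanujan sums, crude upper bounds on the coefficients give the linear forms condition, for forms of any size. This replaces the analysis of Euler products near the pole of $\zeta$ in \cite[Appendix D]{GT}.
\item We apply Theorem~\ref{inverse} only to dual functions, which are bounded, and we leave the resulting nilsequences inside a Gowers inner product. We therefore need no correlation condition, no dense model, and no theorem on the dual norms of nilsequences.
\end{enumerate}

Much of this is adapted from earlier work. Kernel vectors, the $W$-trick, the weighted Cauchy--Schwarz argument and the splitting of $\Lambda$ into small and large divisors come from \cite{GT}. Enlarging $W$ according to the system, and aiming for equal coefficients, are ideas of \cite{B}. Lemma~\ref{replace} is a qualitative form of the transferred inverse theorem of Tao and Ter\"av\"ainen \cite[Section 8]{TT}. That argument builds on the densification of Conlon, Fox and Zhao \cite{CFZ}, and its use of the $U^{2k}$ norm appears in work of Dodos and Kanellopoulos \cite{DK}. The function $\lambda$ is that of Goldston and Y\i ld\i r\i m \cite{GY}. Ramanujan expansions of sieve majorants go back to Ramar\'e and Ruzsa \cite{RR} (see also \cite{GTr}), and truncated Ramanujan series are used as models for $\Lambda$ in \cite{KMTT}.

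\medskip
\textbf{Asymptotic notation.} We let $N\to\infty$. Implied constants and rates of decay may depend on $d,t,A,B,L$ and on the constant in the lower bound for $\Vol(K)$, but not otherwise on $\Psi$ or $K$. We often use the following elementary fact \cite[Appendix A]{GT}. If $P\subset[-Y,Y]^s$ is a convex body and $1\leq Q\leq Y$, then $O_s(QY^{s-1})$ lattice points lie within distance $Q$ of $\partial P$. Consequently, if $u:\Z^s\to[-1,1]$ has period $Q$ in each variable, then
\begin{equation}\label{lattice}
\sum_{x\in P\cap\Z^s}u(x)=\Vol(P)\E_{x\in(\Z/Q\Z)^s}u(x)+O_s(QY^{s-1}).
\end{equation}

\section{First reductions}\label{first}

We may assume that $t\geq3$. Indeed, adjoin two new variables ranging over $[0,N]$, and take these variables as two new forms. The local factors do not change, and by the prime number theorem both sides of \eqref{eq:main} are multiplied by $(1+o(1))N^2$. We put
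$$
k=t-1\geq2,\qquad R=N^{4^{-t}/20}.
$$

Let $\Lambda'$ be the restriction of $\Lambda$ to the primes greater than $R$. For $X\geq N$, the two functions differ at $O(X^{1/2})$ integers up to $X$. On $K\cap\Z^d$, each $\psi_i$ is at most $N\log^{O(1)}N$ and takes each value $O(N^{d-1})$ times. So replacing $\Lambda$ by $\Lambda'$ changes the left-hand side of \eqref{eq:main} by $O(N^{d-1/3})$.

Next we choose the directions of translation.

\begin{lm}\label{directions}
There are $v_1,\ldots,v_t\in\Z^d$, of length at most $\log^{O(1)}N$, such that $c_{ij}=\dot\psi_i(v_j)$ vanishes if and only if $i=j$.
\end{lm}

\begin{proof}
Fix $j$. For each $i\neq j$, the pair $\dot\psi_i,\dot\psi_j$ has a nonzero $2\times2$ minor. Hence some vector $y_i$ of the shape $\dot\psi_j(e_a)e_b-\dot\psi_j(e_b)e_a$ satisfies $\dot\psi_j(y_i)=0\neq\dot\psi_i(y_i)$. Put $v(z)=\sum_{i\neq j}z^iy_i$. The $t-1$ polynomials $\dot\psi_i(v(z))$ with $i\neq j$ are nonzero and have degree at most $t$, so some $z\in[t^2]$ is a root of none of them. Take $v_j=v(z)$.
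\end{proof}

\section{The $W$-trick}\label{Wtrick}

Set
$$
w=\log\log N,\qquad W=\prod_{p\leq w}p\;\prod_{i\neq j}\abs{c_{ij}}\leq\log^{O(1)}N,\qquad
\rho=\frac{\varphi(W)}{W},\qquad\theta=\rho\Lambda'.
$$
If $p\nmid W$ and $i\neq j$, then evaluation at $v_i$ and $v_j$ shows that $\dot\psi_i$ and $\dot\psi_j$ are linearly independent modulo $p$. By inclusion-exclusion, $\beta_p=(1-1/p)^{-t}(1-t/p+O(p^{-2}))=1+O(p^{-2})$. Thus $\prod_{p\nmid W}\beta_p=1+O(1/w)$.

Let $\Omega$ be the set of $n\in K\cap\Z^d$ for which every $\psi_i(n)$ is coprime to $W$. The coprimality condition selects a proportion $\rho^t\prod_{p\mid W}\beta_p$ of the classes in $(\Z/W\Z)^d$. By admissibility this proportion is nonzero, hence at least $W^{-d}$. So \eqref{lattice} gives
\begin{equation}\label{Omega}
\abs\Omega=(1+o(1))\rho^t\,\Vol(K)\prod_p\beta_p,\qquad\abs\Omega\geq N^d\log^{-O(1)}N.
\end{equation}
In particular, the error $O(N^{d-1/3})$ from Section~\ref{first} is negligible. Primes greater than $R$ are coprime to $W$, so Theorem~\ref{main} amounts to
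$$
\E_{n\in\Omega}\prod_{i=1}^t\theta(\psi_i(n))=1+o(1).
$$
In view of the identity $\prod_ia_i-1=\sum_i(a_i-1)\prod_{j<i}a_j$, it is enough, after relabelling the forms, to prove the following.

\begin{prop}\label{global}
If $\theta_1,\ldots,\theta_k\in\{\theta,1\}$ and $\theta_t=\theta-1$, then
$$
\E_{n\in\Omega}\prod_{i=1}^t\theta_i(\psi_i(n))=o(1).
$$
\end{prop}

We rescale the vectors of Lemma~\ref{directions} by setting
$$
q=W\prod_{j\leq k}\abs{c_{tj}},\qquad v_j'=\frac{q}{c_{tj}}v_j\quad(j\leq k),\qquad v_t'=Wv_t.
$$
The new vectors lie in $W\Z^d$ and have length at most $\log^{O(1)}N$. Let $H=\lfloor N\log^{-C_0}N\rfloor$, where $C_0$ is a large constant. For a base point $n\in\Omega$, define forms in $x=(x_1,\ldots,x_t)$ by
$$
\phi_i(x)=\psi_i(n+x_1v_1'+\cdots+x_tv_t').
$$
The form $\phi_i$ involves every variable except $x_i$, and the prime factors of its nonzero linear coefficients all divide $W$. Moreover
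$$
\phi_t(x)=b+q(x_1+\cdots+x_k),
$$
where $b=\psi_t(n)$ is coprime to $W$ and $1\leq b\leq N\log^{O(1)}N$.

\begin{prop}\label{local}
Uniformly in $n\in\Omega$, we have $\E_{x\in[H]^t}\prod_{i=1}^t\theta_i(\phi_i(x))=o(1)$.
\end{prop}

\begin{proof}[Proof that Proposition~\ref{local} implies Proposition~\ref{global}]
For $x\in[H]^t$, let $z=\sum_jx_jv_j'$. Since $z\in W\Z^d$, the sets $\Omega$ and $\Omega+z$ differ only at points within distance $\abs z$ of $\partial K$. At these points $\prod_i\theta_i(\psi_i(\cdot))=O(\log^tN)$. Translating $n$ by $z$ therefore changes the sum over $\Omega$ by at most $HN^{d-1}\log^{O(1)}N$, where the exponent does not depend on $C_0$. By \eqref{Omega}, this is $o(\abs\Omega)$ if $C_0$ is large enough. Now average over $x$.
\end{proof}

\section{Reduction to a Gowers norm estimate}

Fix $n\in\Omega$; all estimates below are uniform in $n$. Gowers norms are taken at the scale $M=kH$. For a function $u$ on $\Z$, we write
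$$
u_*(m)=u(b+qm)1_{[M]}(m),\qquad\text{and we put}\quad f=(\theta-1)_*.
$$

\subsection{A pseudorandom majorant}

Our model for $\theta$ is
$$
\lambda(m)=\rho\sum_{\substack{a\mid m,\ a\leq R\\(a,W)=1}}\mu(a)\log\frac Ra\qquad(m\in\Z).
$$

\begin{dfn}
A system of at most $4^t$ affine-linear forms in at most $2t$ variables is \emph{good} if its linear parts are nonzero and pairwise linearly independent modulo every prime $p\nmid W$.
\end{dfn}

The size of the coefficients plays no role in this definition. Each system we meet will be good for the same reason: its forms involve distinct nonempty sets of variables, and the prime factors of its nonzero linear coefficients all divide $W$.

\begin{prop}\label{majorant}
There is a function $\nu:\Z\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item For all integers $m\leq N^2$, we have $1+\theta(m)\ll\nu(m)$.
\item Let $(\ell_1,\ldots,\ell_r)$ be a good system in $s$ variables, let $u_1,\ldots,u_r\in\{1,\lambda,\nu\}$, and let $P\subset[-Y,Y]^s$ be a convex body, with $Y\geq N^{1/2}$. Then
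\begin{equation}\label{LFC}
\sum_{x\in P\cap\Z^s}\prod_{i=1}^ru_i(\ell_i(x))=\Vol(P)+o(Y^s).
\end{equation}
\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sieve}. For $k\leq l\leq2k$, the forms $b+q(x+\omega\cdot h)$ with $\omega\in\{0,1\}^l$ make up a good system. Expanding the norms and applying \eqref{LFC} to each term, we find that
\begin{equation}\label{uniform}
\nor{(\lambda-1)_*}_{U^l}=o(1),\qquad\nor{(\nu-1)_*}_{U^l}=o(1),\qquad\nor{\nu_*}_{U^l}\ll1.
\end{equation}

\subsection{Generalised von Neumann theorem}

\begin{prop}\label{vN}
We have $\abs{\E_{x\in[H]^t}\prod_{i=1}^t\theta_i(\phi_i(x))}\ll\nor{f}_{U^k}+o(1)$.
\end{prop}

\begin{proof}
Given $S\subset[k]$, replace each variable $x_j$ with $j\in S$ by two copies $x_j^{(0)},x_j^{(1)}$. Let $u[\phi_i]_S$ denote the product of $u(\phi)$ over the distinct forms $\phi$ obtained from $\phi_i$ by choosing one copy of each such variable. With all variables ranging independently over $[H]$, put
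$$
I_S=\E\prod_{i\in S}\nu[\phi_i]_S\prod_{i\in[t]\setminus S}\theta_i[\phi_i]_S .
$$
We must bound $I_\emptyset$. Let $j\in[k]\setminus S$. The factor $\theta_j[\phi_j]_S$ does not involve $x_j$, whereas every form in the other factors does. Let $J$ be the average over $x_j$ of the product of those other factors. Since $\abs{\theta_j}\ll\nu$ at all the arguments that occur, Cauchy--Schwarz and \eqref{LFC} give
$$
I_S^2\ll\E\big(\nu[\phi_j]_S\big)\,\E\big(\nu[\phi_j]_SJ^2\big)=(1+o(1))I_{S\cup\{j\}}.
$$
Hence $\abs{I_\emptyset}^{2^k}\ll I_{[k]}$.

From now on $S=[k]$, and we drop the subscript. As $\phi_t$ does not involve $x_t$, we have $I_{[k]}=\E(\theta_t[\phi_t]V)$, where $V=\E_{x_t}\prod_{i\leq k}\nu[\phi_i]$. For $a=0,1,2$, the quantity $\E(\nu[\phi_t]V^a)$ is an average of $\nu$ over a good system of at most $t2^k$ forms, with $a$ copies of $x_t$. By \eqref{LFC} it equals $1+o(1)$. Therefore
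$$
\abs{\E\big(\theta_t[\phi_t](V-1)\big)}^2\ll\E\big(\nu[\phi_t]\big)\,\E\big(\nu[\phi_t](V-1)^2\big)=o(1).
$$
It follows that $I_{[k]}=H^{-2k}\Sigma([H],\ldots,[H])+o(1)$, where
$$
\Sigma(Z_1,\ldots,Z_k)=\sum_{x^{(0)},x^{(1)}\in Z_1\times\cdots\times Z_k}\ \prod_{\omega\in\{0,1\}^k}f\big(x_1^{(\omega_1)}+\cdots+x_k^{(\omega_k)}\big).
$$
Here we regard $f$ as a function on $Z=\Z/2M\Z$ supported on $[M]$, and the $Z_j$ as subsets of $Z$. For fixed $x_j^{(0)},x_j^{(1)}$, the sum over the other variables is a sum of squares, because $k\geq2$. So $\Sigma$ increases with each $Z_j$, and
$$
\Sigma([H],\ldots,[H])\leq\Sigma(Z,\ldots,Z)=(2M)^{k-1}\sum_{x\in Z,\,h\in Z^k}\prod_\omega f(x+\omega\cdot h).
$$
A congruence $m_1+m_2\equiv m_3+m_4\pmod{2M}$ between elements of $[M]$ is an equality, so the last sum is $M^{k+1}\nor{f}_{U^k}^{2^k}$. Since $M=kH$, the proposition follows.
\end{proof}

\subsection{A Gowers norm estimate}

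Proposition~\ref{local} is now a consequence of the following.

\begin{prop}\label{gowers}
We have $\nor{f}_{U^k}=o(1)$.
\end{prop}

Suppose not. Then $\nor f_{U^k}\gg1$ along some sequence of data $(N,\Psi,K,n)$ with $N\to\infty$. We work along this sequence, and allow implied constants to depend on it. We say that $\chi$ has \emph{bounded complexity} if it is an $O(1)$-nilsequence on a nilmanifold that does not depend on $N$. Translates and products of such sequences have bounded complexity, as one sees by moving $\xi$ and taking products of nilmanifolds.

\begin{lm}\label{replace}
Suppose that $\abs{f_\omega}\ll\nu_*$ for all $\omega\in\{0,1\}^k$ and that $\abs{\langle(f_\omega)\rangle}\gg1$. Then both properties persist when any chosen $f_\omega$ is replaced by $\chi1_{[M]}$, for a suitable real nilsequence $\chi$ of bounded complexity.
\end{lm}

\begin{proof}
By the symmetry of the cube, we may assume that the chosen vertex is $0$. Consider the dual function
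$$
D(x)=1_{[M]}(x)\,M^{-k}\sum_{h\in\Z^k}\prod_{\omega\neq0}f_\omega(x+\omega\cdot h).
$$
For fixed $x$, the forms $h\mapsto b+q(x+\omega\cdot h)$ with $\omega\neq0$ make up a good system, and only $h\in[-M,M]^k$ contribute. So $D=O(1)$ by \eqref{LFC}. Averaging over $[M]$, and using Cauchy--Schwarz and $\E\nu_*\ll1$, we get
$$
1\ll\abs{\E f_0D}^2\ll\E\nu_*D^2=\E D^2+\E(\nu-1)_*D^2.
$$
The last term equals
$$
M^{-2k-1}\sum_{x,h,h'}(\nu-1)_*(x)\prod_{\omega\neq0}f_\omega(x+\omega\cdot h)f_\omega(x+\omega\cdot h').
$$
This is a Gowers inner product of dimension $2k$, in which the remaining vertices $x+\omega\cdot h+\omega'\cdot h'$ carry the function $1_{[-M,2M]}$. By \eqref{GCS} and \eqref{uniform} it is $o(1)$. Applying \eqref{GCS} and \eqref{uniform} once more,
$$
1\ll\E D^2=\langle D,(f_\omega)_{\omega\neq0}\rangle\ll\nor{D}_{U^k}.
$$
Theorem~\ref{inverse}, applied to a constant multiple of $D$, supplies a real $\chi$ of bounded complexity with $\abs{\E\chi D}\gg1$. This average is the new inner product. Finally, $\abs\chi1_{[M]}\ll\nu_*$ by Proposition~\ref{majorant}(1).
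\end{proof}

\begin{proof}[Proof of Proposition~\ref{gowers}]
Start with $f_\omega=f$ for all $\omega$, and apply Lemma~\ref{replace} at each nonzero vertex in turn. We obtain nilsequences $\chi_\omega$ of bounded complexity with
$$
\abs{\langle f,(\chi_\omega1_{[M]})_{\omega\neq0}\rangle}\gg1.
$$
Write $f=(\lambda-1)_*+(\theta-\lambda)_*$. The first summand contributes $o(1)$, by \eqref{GCS} and \eqref{uniform}. In the contribution of the second, we pigeonhole in $h\in[-M,M]^k$. This yields an interval $I\subset[M]$ and a nilsequence $\chi(m)=\prod_{\omega\neq0}\chi_\omega(m+\omega\cdot h)=F(g^m\xi)$ of bounded complexity such that
\begin{equation}\label{correlation}
\Big\lvert\sum_{m\in I}(\theta-\lambda)(b+qm)\chi(m)\Big\rvert\gg M.
\end{equation}

Let $X=b+qM\leq N\log^{O(1)}N$. As in Section~\ref{first}, replacing $\theta$ by $\rho\Lambda$ changes the sum by $o(M)$. Each $y=b+qm$ is greater than $1$ and coprime to $W$. Hence $\Lambda(y)=\sum_{a\mid y}\mu(a)\log(R/a)$, and
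$$
\rho\Lambda(y)-\lambda(y)=\rho\sum_{aa'=y,\ a>R}\mu(a)\log\frac Ra.
$$
We detect the condition $aa'\equiv b\pmod q$ with additive characters. Real powers of $g$ are defined in $G$, so the sum becomes
$$
\rho\,\E_{j\in[q]}\sum_{a'\leq X/R}\ \sum_{a\in I_{a'}}\mu(a)\log\frac Ra\cdot e^{2\pi ij(aa'-b)/q}F\big(g^{(aa'-b)/q}\xi\big)
$$
for certain intervals $I_{a'}\subset(R,X/a']$. For fixed $j$ and $a'$, the last two factors form an $O(1)$-nilsequence in $a$ on $G/\Gamma\times\R/\Z$. By Theorem~\ref{mobius} and partial summation, the inner sum is $O_E((X/a')\log^{1-E}N)$ for every $E$. The total is $O_E(X\log^{2-E}N)$, which is $o(M)$ for large $E$. This contradicts \eqref{correlation}.
\end{proof}

\section{The linear forms condition}\label{sieve}

It remains to prove Proposition~\ref{majorant}. Let $\mathcal Q$ be the set of squarefree positive integers coprime to $W$, and let $\tau$ be the divisor function. For $a\in\mathcal Q$, put
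$$
\eta_a(m)=\prod_{p\mid a}\Big(1_{p\mid m}-\frac1p\Big),
$$
so that $a\eta_a$ is a Ramanujan sum. We call a function $u$ \emph{tame} if
$$
u=\sum_{a\in\mathcal Q,\ a\leq R^2}\widehat u(a)\eta_a\qquad\text{with}\quad\widehat u(a)\ll\tau(a)^4.
$$
The coefficient $\widehat u(1)$ is then the mean value of $u$.

\begin{lm}\label{tame}
Let $\ell_1,\ldots,\ell_r$ and $P$ be as in Proposition~\ref{majorant}. If $u_1,\ldots,u_r$ are tame, then
$$
\sum_{x\in P\cap\Z^s}\prod_{i=1}^ru_i(\ell_i(x))=\Vol(P)\prod_{i=1}^r\widehat u_i(1)+o(Y^s).
$$
\end{lm}

\begin{proof}
Expand the product. There are at most $R^{2r}$ terms $\prod_i\eta_{a_i}(\ell_i(x))$. Each is bounded by $1$, has period at most $R^{2r}$, and carries a coefficient $O(R^{2r})$. By \eqref{lattice}, we may replace every term by its mean at a total cost of $O(R^{6r}Y^{s-1})$. This is $o(Y^s)$, since $R^{6r}\leq N^{3/10}$.

By the Chinese remainder theorem, the mean of a term is $\prod_{p\nmid W}\sigma_p(\{i:p\mid a_i\})$, where
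$$
\sigma_p(S)=\E_{x\in(\Z/p\Z)^s}\prod_{i\in S}\eta_p(\ell_i(x)).
$$
Modulo $p$, the values $\ell_i(x)$ are uniformly distributed and pairwise independent. So $\sigma_p(S)=0$ if $\abs S=1$. If $\abs S\geq2$, we keep two factors and bound the others by $1$, which gives $\abs{\sigma_p(S)}\leq(\E\abs{\eta_p})^2\leq4p^{-2}$. The tuples $(a_1,\ldots,a_r)\neq(1,\ldots,1)$ therefore contribute
$$
\ll Y^s\Big(\prod_{p\nmid W}\big(1+2^r\cdot16^r\cdot4p^{-2}\big)-1\Big)\ll Y^s/w.\qedhere
$$
\end{proof}

\begin{lm}\label{coefficients}
The functions $\lambda$ and $\lambda^2/(\rho\log R)$ are tame, and $\widehat\lambda(1)=1+o(1)$.
\end{lm}

\begin{proof}
For an integer $\kappa\geq1$ and a real $y>0$, let
$$
T_\kappa(y)=\sum_{j\leq y,\ (j,\kappa)=1}\frac{\mu(j)}{j}\log\frac yj.
$$
The prime number theorem with its classical error term gives $\sum_{j\leq y}\mu(j)/j=o(1/\log y)$ and $\sum_j\mu(j)(\log j)/j=-1$. So $T_1$ is bounded and tends to $1$. The function $\mu(j)1_{(j,\kappa)=1}$ is the Dirichlet convolution of $\mu$ with the indicator of the integers $j\mid\kappa^\infty$, that is, those whose prime factors all divide $\kappa$. Hence
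$$
T_\kappa(y)=\sum_{j\mid\kappa^\infty}\frac{T_1(y/j)}{j}\ll\sum_{j\mid\kappa^\infty}\frac1j=\frac{\kappa}{\varphi(\kappa)}.
$$
When $\kappa=W$, the terms with $j>R^{1/2}$ in the last sum total at most $R^{-1/4}\prod_{p\mid W}(1-p^{-1/2})^{-1}\leq R^{-1/4}W^2=o(1)$. Thus $\rho T_W(R)=1+o(1)$.

For $a'\in\mathcal Q$ we have $1_{a'\mid m}=\sum_{a\mid a'}(a/a')\eta_a(m)$. Inserting this into the definition of $\lambda$, we obtain an expansion supported on $a\leq R$, with
$$
\widehat\lambda(a)=\rho\,\mu(a)T_{aW}(R/a)\ll\frac{a}{\varphi(a)}\leq\tau(a).
$$
This proves the claims about $\lambda$.

To expand $\lambda^2$, we use the identity $\eta_p^2=(1-2/p)\eta_p+(p-1)/p^2$. It shows that $\eta_a$ occurs in $\eta_{a'}\eta_{a''}$ only if
$$
a=a_1a_2a_3,\qquad a'=a_1a_3j,\qquad a''=a_2a_3j
$$
for some $j\in\mathcal Q$ coprime to $a$, and that its coefficient then lies in $[0,\varphi(j)/j^2]$. In this case $\widehat\lambda(a')\widehat\lambda(a'')\ll\tau(a)^2(j/\varphi(j))^2$, and there are at most $\tau(a)^2$ factorisations of $a$. So the coefficient of $\eta_a$ in $\lambda^2$ vanishes for $a>R^2$, and is always
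$$
\ll\tau(a)^4\sum_{j\in\mathcal Q,\ j\leq R}\frac1{\varphi(j)}\leq\tau(a)^4\prod_{p\leq R,\ p\nmid W}\Big(1-\frac1p\Big)^{-1}\ll\tau(a)^4\rho\log R.
$$
The last step is Mertens' theorem, together with $W\leq R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{majorant}]
The function $1+\lambda^2/(\rho\log R)$ is tame, so its mean value lies between $1$ and $O(1)$. Divide it by this mean value, and call the result $\nu$. Then $\nu\gg1$ everywhere. At a prime $p$ with $R<p\leq N^2$ we have $\lambda(p)=\rho\log R$, and so $\nu(p)\gg\rho\log R\gg\theta(p)$. This proves (1). The functions $1$, $\lambda$ and $\nu$ are tame with mean $1+o(1)$, so (2) follows from Lemma~\ref{tame}.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\end{document}
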